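\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cs}{\mathcal C^s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp a priori estimates for singular $Q$-curvature]{Optimal regularity and sharp constants in the a priori estimate for the singular prescribed $Q$-curvature equation on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the prescribed $Q$-curvature equation on a closed four-manifold with singular sources of orders $\gamma_j>-1$. Ahmedou, Wu and Zhang proved an a priori estimate for $C^1$ coefficients when the total curvature avoids a discrete set $\Gamma$. We show that a modulus of continuity $o(t^{1-1/\gamma_*})$ suffices, where $\gamma_*=\max\{1,\gamma_1,\dots,\gamma_N\}$. If $\gamma_*>1$, the estimate fails in the H\"older class $C^{0,1-1/\gamma_*}$ for every total curvature above the spherical value. For larger H\"older exponents the bound is logarithmic in the distance to $\Gamma$. For coefficients of class $C^s$, $1\le s\le2$, we find the optimal bound up to an additive constant. Its leading coefficient jumps at integer orders.
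\end{abstract}

\maketitle

\centerline{{\it AMS subject classification:} 53C21, 35B45, 35B44, 35J30.}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian four-manifold, with Paneitz operator $P_g$ and $Q$-curvature $Q_g$. The metric $e^{2u}g$ has $Q$-curvature $h$ exactly when $P_gu+2Q_g=2he^{4u}$. As is usual for this problem, we assume throughout that
\begin{equation*}
\ker P_g=\{\text{constants}\}.\tag{P}
\end{equation*}
Chang--Yang \cite{CY} and Djadli--Malchiodi \cite{DM} constructed conformal metrics of constant $Q$-curvature under this assumption. For large total curvature, existence rests on compactness theorems due to Malchiodi \cite{Ma} and Druet--Robert \cite{DR}.

Conical singularities add Dirac masses to the equation. Fix distinct points $q_1,\dots,q_N$ and nonzero numbers $\gamma_j>-1$, put $\mu_j=1+\gamma_j$, and consider
\begin{equation}\label{eq}
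P_gu+2b=2he^{4u}-8\pi^2\sum_{j=1}^N\gamma_j\Big(\delta_{q_j}-\frac1{{\rm vol}(M)}\Big),\qquad h>0 .
\end{equation}
Let $G$ be the Green's function of $P_g$ with zero mean. By a solution we mean a distributional solution whose regular part
\[
v=u+8\pi^2\sum_{j=1}^N\gamma_jG(\cdot,q_j)
\]
is continuous. We normalize the total curvature and the critical set as
\[
\rho=\frac1{8\pi^2}\int_Mb\,dV_g,\qquad
\Gamma=\Big\{n+\sum_{j\in J}\mu_j:\ n\in\mathbb N\cup\{0\},\ J\subset\{1,\dots,N\}\Big\}.
\]

Ahmedou, Wu and Zhang \cite[Theorem 1.1]{AWZ} proved that $v$ stays bounded along a sequence of solutions if $b$ and $h$ converge in $C^1$, the limit of $h$ is positive, and the limit of $\rho$ is not in $\Gamma$. Their proof gives no information on the size of the bound. For smooth $h$ and $\gamma_j\in(-1,0)$, they later found the rate at which $\rho$ approaches $\Gamma$ along a blow-up sequence \cite{AWZ2}, in analogy with the work of Chen--Lin \cite{CL} on surfaces. In the absence of sources, quantization needs only uniformly convergent coefficients; see Li--Shafrir \cite{LS} and Robert \cite{Ro}. For sources of arbitrary order, the classical quantization theorems in dimension two \cite{BT1,Ta} assume a gradient bound, as does \cite{AWZ}.

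In this paper we determine how much regularity the estimate requires and how large its constant is. Let $\omega$ be concave and nondecreasing with $\omega(0+)=0$, and assume
\begin{equation}\label{data}
\|b\|_\infty+\|\log h\|_\infty\le\Lambda,\qquad
|\log h(x)-\log h(y)|\le\omega(d(x,y)).
\end{equation}
Set
\[
\gamma_*=\max\{1,\gamma_1,\dots,\gamma_N\},\qquad s_*=1-\frac1{\gamma_*}\in[0,1).
\]

\begin{thm}[A Priori Estimate]\label{thmA}
Suppose that $\omega(t)=o(t^{s_*})$ as $t\to0$. For every $d_0>0$ there is $C$ such that every solution of \eqref{eq} with \eqref{data} and $\dist(\rho,\Gamma)\ge d_0$ satisfies $\|v\|_\infty\le C$.

If $\omega(t)=\Lambda t^s$ with $s_*<s\le1$, there is $C$ such that, for all $\rho\notin\Gamma$,
\begin{equation}\label{logbound}
\|v\|_\infty\le C\log\Big(2+\frac1{\dist(\rho,\Gamma)}\Big).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{AWZ}. If all $\gamma_j\le1$, every modulus of continuity is allowed. Otherwise the little $o$ cannot be replaced by a big $O$.

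\begin{thm}[Failure at the Threshold]\label{thmB}
Suppose $\gamma_*>1$. For every $b\in L^\infty(M)$ with $\rho>1$, there are functions $h_k$, with $\log h_k$ bounded in $C^{0,s_*}(M)$, and corresponding solutions of \eqref{eq} such that
\[
\max_Mv_k\to+\infty,\qquad \min_Mv_k\ge-C .
\]
\end{thm}

We next give the optimal form of \eqref{logbound} for coefficients as regular as those in \cite{AWZ}, or more so. Write $\Cs=C^{0,s}$ for $0<s\le1$ and $\Cs=C^{1,s-1}$ for $1<s\le2$. Let $\rho_*\in\Gamma$ be positive. The \emph{weights} of a representation $\rho_*=n+\sum_{j\in J}\mu_j$ are the numbers $\mu_j$, $j\in J$, together with $1$ if $n\ge1$. Let $W$ be the set of all weights of all representations of $\rho_*$, and put
\[
A(\mu)=\begin{cases}\dfrac\mu s+\dfrac12,&\mu\in\{2,3,\dots\},\\[2mm]
\max\Big\{\dfrac\mu s,\dfrac14\Big\},&\text{otherwise},\end{cases}
\qquad A=\max_{\mu\in W}A(\mu).
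\]
Finally, let $A'=1/4$ if $\max W=s/4$, and $A'=0$ otherwise.

\begin{thm}[Optimal Bound]\label{thmC}
Let $1\le s\le2$ and $\Lambda>0$. There are $C,d_0>0$ such that every solution of \eqref{eq} with $\|b\|_\infty+\|\log h\|_{\Cs}\le\Lambda$ and $0<|\rho-\rho_*|<d_0$ satisfies
\begin{equation}\label{sharp}
\|v\|_\infty\le A\log\frac1{|\rho-\rho_*|}+A'\log\log\frac1{|\rho-\rho_*|}+C .
\end{equation}
This is optimal for every manifold, every choice of sources, and every $\rho_*$ and $s$: for some $\Lambda$ there is a sequence of such solutions with $\rho\to\rho_*$ along which the two sides of \eqref{sharp} differ by $O(1)$.
\end{thm}

For smooth $h$ and negative orders, the rates in the case $s=2$ are those of \cite{AWZ2}. The additional $1/2$ at integer weights comes from non-simple blow-up.

\begin{rem}
We do not determine the best constant in \eqref{logbound} for $s_*<s<1$. Also, $h$ varies along the sequences that prove optimality, as it may in \cite{AWZ}. Better bounds can hold for a particular fixed $h$.
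\end{rem}

We now describe the proofs. A spherical bubble of size $r$ at distance $\delta$ from a source of order $\gamma$ is subject to a force of order $1/\delta$. A rough coefficient can oppose it with a force of order at most $\omega(r)/r$. The bubbles that threaten the a priori estimate occur only for $\gamma>1$, and we show that they have $r\ge c\delta^\gamma$. Comparing the two forces gives the exponent $1-1/\gamma$. The comparison is made through a Pohozaev inequality in which $h$ is regularized at the local concentration scale. For Theorem \ref{thmC} we estimate the mass of a cluster twice, once as a whole and once bubble by bubble.

Several ingredients come from earlier work. We use the small mass argument of Brezis--Merle \cite{BM}, a selection of bubbles as in \cite{DR,LS}, and the symmetrized Pohozaev identity as in Ohtsuka--Suzuki \cite{OS}. Proposition \ref{profile} is a four-dimensional counterpart of estimates of Li \cite{Li} and Bartolucci--Chen--Lin--Tarantello \cite{BCLT}. Non-simple blow-up on surfaces is studied in \cite{BT2,KL,WZ}. Chen \cite{Ch} showed that uniformly convergent coefficients can hold several bubbles together. Lin--Tarantello \cite{LT} found blow-up without concentration for collapsing sources.

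The paper is organized as follows. Section \ref{s2} contains pointwise estimates and the Pohozaev inequality. In Section \ref{s3} we carry out the blow-up analysis. The a priori estimates are proved in Section \ref{s4}, and their optimality in Section \ref{s5}. The appendix compares Riemannian and Euclidean potentials.

\section{Preliminaries for the blow-up analysis}\label{s2}

Let $\Sigma=\{q_1,\dots,q_N\}$ and $D={\rm diam}\,M$, with the convention $d(x,\emptyset)=D$. Fix $r_0<\min\{1,D\}$ so that balls of radius $10r_0$ are geodesically convex and contain at most one source. When a center $p$ has been chosen, we use normal coordinates $x$ at $p$, write $\gamma$ for the order of $p$ (zero if $p\notin\Sigma$), and put $\mu=1+\gamma$. We identify densities with measures. The notation $a\asymp a'$ means $ca\le a'\le Ca$.

Put
\[
K(x,y)=64\pi^2G(x,y)=-8\log d(x,y)+R(x,y),\qquad Ke=\int_MK(\cdot,y)e(y)\,dV_g .
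\]
The kernel $K$ is symmetric and smooth off the diagonal. Uniformly in $y$, the function $R(\cdot,y)$ is Lipschitz on $M$ and $C^2$ on $B(y,10r_0)$. This follows from $P_g\log d(\cdot,y)=O(1/d)$ near $y$ and elliptic regularity; see \cite[Section 2]{AWZ2}. Define
\[
\nu=\frac{he^{4u}}{8\pi^2},\qquad w=\exp\Big(-\frac12\sum_j\gamma_jK(\cdot,q_j)\Big),\qquad
f=\log\frac h{8\pi^2}-\frac{Kb}{8\pi^2},
\]
and let $\tau=e^{-\lambda}$, where $-\lambda$ is the mean of $v$. Green's formula turns \eqref{eq} into
\begin{equation}\label{int}
\nu=\tau^4we^{f+K\nu},\qquad \nu(M)=\rho,\qquad v=-\lambda+\frac14K\nu-\frac{Kb}{32\pi^2}.
\end{equation}
Near $q_j$, the weight $w$ is $|x|^{4\gamma_j}$ times a positive $C^2$ function. Since $Kb$ is bounded in $C^2$, we may replace $\omega(t)$ by $C(\omega(t)+t)$ and assume that $f$ has modulus of continuity $\omega$. Since $K\ge-C$, we have $\tau\le C$ and $v\ge-\lambda-C$.

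The \emph{concentration scale}
\[
\sigma(x)=\max\big\{t\le\min\{r_0,d(x,\Sigma)\}:\ \nu(B(x,t))\le1/8\big\}
\]
is $1$-Lipschitz and positive off $\Sigma$. For $p\in M$ and $t\le D$ set
\[
m_p(t)=\nu(B(p,t)),\qquad
I_p(t)=\int_t^Dm_p(r)\frac{dr}r=\int_M\log\frac D{\max\{t,d(p,y)\}}\,\nu(y).
\]

\begin{lem}\label{point}
Let $x\notin\Sigma$. Then $\nu\le C\sigma(x)^{-4}$ on $B(x,\sigma(x)/4)$, and $|\nabla K\nu(x)|\le C/\sigma(x)$. If $d(x,p)\le t$, then
\begin{equation}\label{lower}
K\nu(x)\ge8I_p(t)-C .
\end{equation}
If in addition $t\le L\sigma(x)$ with $L\ge2$, then
\begin{equation}\label{upper}
K\nu(x)\le8I_p(t)+C\log L .
\end{equation}
\end{lem}

\begin{proof}
Write $\sigma=\sigma(x)$ and $B=B(x,\sigma)$, and let $V(y)=8\int_B\log\frac{2\sigma}{d(y,z)}\,\nu(z)$, which is nonnegative on $B$. The functions $f$, $\log w$ and $K\nu-V$ have bounded oscillation on $\frac12B$. Hence $\nu\asymp ae^V$ there, for a constant $a\le C\sigma^{-4}$. As $\nu(B)\le1/8$, Jensen's inequality gives $\int_Be^{2V}\le C\sigma^4$. Thus $\|\nu\|_{L^2(\frac12B)}\le C\sigma^{-2}$, and $V\le C$ on $\frac14B$ by the Cauchy--Schwarz inequality. This bounds $\nu$. The gradient bound follows from $|\nabla_xK|\le C/d$.

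For \eqref{lower}, use $d(x,y)\le2\max\{t,d(p,y)\}$. For \eqref{upper}, use $d(x,y)\ge d(p,y)/2$ outside $B(p,2t)$, and
\[
\int_M\log^+\frac t{d(x,y)}\,\nu(y)\le\rho\log L+\int_M\log^+\frac\sigma{d(x,y)}\,\nu(y)\le C\log L .\qedhere
\]
\end{proof}

For a source $q$ and $t\le r_0$, put $E(t)=\tau t^\mu e^{2I_q(t)}$. The lemma gives
\begin{equation}\label{E}
\nu(x)\ge c\,\frac{E(|x|)^4}{|x|^4},\qquad\text{and}\qquad
\nu(x)\le L^C\frac{E(|x|)^4}{|x|^4}\quad\text{if }|x|\le L\sigma(x).
\end{equation}
Since $d\log E/d\log t=\mu-2m_q(t)$ is bounded, it follows that
\begin{equation}\label{Ebd}
\int_0^{r_0}E^4\,\frac{dt}t\le C,\qquad E\le C .
\end{equation}

Call $B(p,t)$ \emph{admissible} if $t\le r_0$ and $B(p,4t)\setminus\{p\}$ contains no source. Set
\[
\Pi_p(t)=m_p(t)\big(\mu-m_p(t)\big),\qquad
\Theta_p(t)=\frac1t\int_{B(p,4t)}|x|\,\nu,\qquad\Theta_p(0)=0 .
\]
By Fubini's theorem,
\begin{equation}\label{Theta}
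\int_0^{r_0}\Theta_p(t)\,\frac{dt}t\le4\rho .
\end{equation}

\begin{lem}[Pohozaev Inequality]\label{poh}
If $B(p,t)$ is admissible and $0\le a<t$, then
\begin{equation}\label{P1}
|\Pi_p(t)-\Pi_p(a)|\le C\big(\Theta_p(a)+\Theta_p(t)\big)
+C\int_{a\le|x|\le2t}\omega(\sigma)\Big(1+\frac{|x|}\sigma\Big)\nu .
\end{equation}
If $|\nabla f|\le C$, then
\begin{equation}\label{P2}
|\Pi_p(t)|\le C\Theta_p(t).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_0=e^{-f}\nu$, which is $C^1$ off $\Sigma$. For a smooth vector field $X$ vanishing on $\Sigma$, symmetry of $K$ gives
\begin{equation}\label{PX}
\mathcal P(X):=\int_Me^f\dv(X\nu_0)=\int_M(\dv X+X\log w)\,\nu+\frac12\iint(X_x+X_y)K\;\nu(x)\nu(y).
\end{equation}
Take a Whitney partition of unity on $M\setminus\Sigma$ subordinate to balls $B(y,\sigma(y)/10)$, and use it to average the values of $e^f$ at the centers. This gives a smooth function $H$ with $|e^f-H|+\sigma|\nabla H|\le C\omega(\sigma)$. Write $e^f=H+(e^f-H)$ and integrate the first part by parts. There is no boundary term at a source, because $|X|\nu_0=O(|x|^{1+4\gamma})$ there. Since $|\nabla\log\nu_0|\le C/\sigma$ by Lemma \ref{point},
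\begin{equation}\label{rough}
|\mathcal P(X)|\le C\int_M\omega(\sigma)\Big(|\nabla X|+\frac{|X|}\sigma\Big)\nu .
\end{equation}
If $f$ is Lipschitz, we simply have $\mathcal P(X)=-\int(Xf)\nu$.

For nearby points, the first variation of length gives
\begin{equation}\label{var}
(X_x+X_y)\log d(x,y)=\frac1{d(x,y)}\int_\xi\langle\nabla_{\dot\xi}X,\dot\xi\rangle ,
\end{equation}
where $\xi$ is the unit speed geodesic from $x$ to $y$. In particular $|(X_x+X_y)K|\le C\|X\|_{C^1}$ on $M\times M$.

Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and take $X=X^t=\chi(|x|/t)\,x$. On $B(p,t)$ we have
\[
\dv X+X\log w=4\mu+O(|x|/t),\qquad (X_x+X_y)K=-8+O(|x|+|y|).
\]
If $|x|\le t$ and $d(y,p)\ge4t$, the kernel is $O(|x|/t)$. The remaining terms in \eqref{PX} are $O(m_p(4t)-m_p(t))$. Therefore
\[
\mathcal P(X^t)=4\Pi_p(t)+O(\Theta_p(t)).
\]
This yields \eqref{P2}. Applying \eqref{rough} to $X^t-X^a$, with $X^0=0$, yields \eqref{P1}.
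\end{proof}

\section{Blow-up analysis near the singular sources}\label{s3}

In this section $\omega(t)=o(t^{s_*})$, and we consider a sequence of solutions with data satisfying \eqref{data}. We omit the index $k$ and pass to subsequences freely. Constants may depend on the sequence but not on $k$.

For any centers $p$ and scales $\delta\to0$, we may assume that the measures $\nu$, rescaled by $\delta$ about $p$, converge vaguely to a finite measure. Dominated convergence for that measure gives
\begin{equation}\label{quiet}
\lim_{L\to\infty}\limsup_k\Theta_p(L^{\pm1}\delta)=0 .
\end{equation}
With the minus sign, this also holds for $\delta=1$. For a finite set $S$, write $d_S=\min\{r_0,d(\cdot,S)\}$.

\begin{lem}\label{select}
There are points $x_1,\dots,x_n$, $n\ge0$, with the following properties. Put $S=\Sigma\cup\{x_1,\dots,x_n\}$, $\sigma_i=\sigma(x_i)$ and $\ell_i=d_{S\setminus\{x_i\}}(x_i)$. Then
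\[
\sigma_i/\ell_i\to0,\qquad m_{x_i}(\sigma_i)=1/8,\qquad d_S\le C\sigma\ \text{ on }M,
\]
and $\sigma\asymp\sigma_i+d(\cdot,x_i)$ on $B(x_i,\ell_i/2)$.
\end{lem}

\begin{proof}
Start with $S=\Sigma$. If $\inf\sigma/d_S\to0$, add to $S$ a point $x_i$ attaining this infimum, and call the infimum $\iota_i$. Such a point exists because the ratio equals $1$ near $\Sigma$ and tends to infinity at the earlier points. Let $d_i$ be the value of $d_S(x_i)$ before $x_i$ is added. Minimality gives $\sigma\ge\sigma_i/2$ on $B(x_i,d_i/2)$. A later point $x_{i'}$ thus satisfies $d(x_i,x_{i'})\ge d_i/2$ or $\sigma_i\le2\sigma_{i'}$. Hence, at every stage,
\begin{equation}\label{ratio}
\sigma_i/\ell_i\le2\max_{i'}\iota_{i'} .
\end{equation}
The balls $B(x_i,\sigma_i)$ are therefore disjoint. Each has mass $1/8$, so the process stops. The remaining assertions follow from the stopping condition and the Lipschitz property of $\sigma$.
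\end{proof}

\begin{lem}\label{bubble}
For each $i$ we have $\lim_{L\to\infty}\limsup_k|m_{x_i}(L\sigma_i)-1|=0$. If $d(x,x_i)\le L\min\{\sigma(x),d(x_i,\Sigma)\}$ with $L\ge2$, then
\begin{equation}\label{decay}
\nu(x)\le L^C\sigma_i^3\big(\sigma_i+d(x,x_i)\big)^{-7}.
\end{equation}
Moreover,
\begin{gather}
|m_{x_i}(t)-1|\le C\big(\sigma_i/t+\omega(\sigma_i)\big)\quad\text{for }\sigma_i\le t\le\ell_i/8,\label{mass}\\
\tau w(x_i)^{1/4}\sigma_ie^{2I_{x_i}(\sigma_i)}\le C,\qquad
\tau w(x_i)^{1/4}\le\sigma_i^{1-o(1)}.\label{height}
\end{gather}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{P1} with $a=0$ and $t=L\sigma_i$, together with \eqref{quiet} and $m_{x_i}(L\sigma_i)\ge1/8$. Using \eqref{lower} in \eqref{int} and integrating over $B(x_i,\sigma_i)$ gives the first inequality in \eqref{height}. The second follows because $I_{x_i}(\sigma_i)\ge(1-o(1))\log(1/\sigma_i)$.

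Let $t=d(x,x_i)$ be as in \eqref{decay}. If $t\le\sigma_i$, use Lemma \ref{point}. Otherwise, the first assertion gives $I_{x_i}(\sigma_i)-I_{x_i}(t)\ge\frac78\log(t/\sigma_i)-C$. The distances of $x$ and $x_i$ to any source are at least $t/L$ and differ by at most $t$, so $w(x)\le L^Cw(x_i)$. Now \eqref{upper} and \eqref{height} give \eqref{decay}.

For $\sigma_i\le t\le\ell_i/8$, \eqref{decay} gives $\Theta_{x_i}(t)\le C\sigma_i/t$. Since $\omega(\sigma)\le\omega(\sigma_i)(1+\sigma/\sigma_i)$, it also bounds the integral in \eqref{P1} by $C\omega(\sigma_i)$. This proves \eqref{mass}.
\end{proof}

Fix a source $q$. Group the points $x_i$ that converge to $q$ by the order of magnitude of $d(x_i,q)$. This gives scales $\delta_1,\dots,\delta_{l_0}$, $l_0\ge0$, such that $\delta_l/\delta_{l+1}\to0$, where $\delta_{l_0+1}=1$. Let $n_l\ge1$ be the number of points with $d(x_i,q)\asymp\delta_l$. Define
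\[
m_l^\pm=\lim_{L\to\infty}\limsup_km_q(L^{\pm1}\delta_l),\qquad m_0^+=0,
\]
using only the minus sign when $l=l_0+1$.

For fixed $L$ and $1\le l\le l_0$, estimate \eqref{decay} applies at every point of the shell $\delta_l/L\le|x|\le L\delta_l$, with the nearest $x_i$ of that scale and a constant depending on $L$. Between consecutive shells, and inside the first, we have $\sigma\asymp|x|$, so \eqref{P1} and \eqref{quiet} show that $m(\mu-m)$ has the same limit at both ends. Consequently
\begin{equation}\label{rules}
m_l^+=m_l^-+n_l\quad(1\le l\le l_0),\qquad
m_{l+1}^-\in\{m_l^+,\ \mu-m_l^+\}\quad(0\le l\le l_0).
\end{equation}

\begin{lem}\label{pin}
Let $1\le l\le l_0$ and $m_l^+\le\mu/2$. If $\hat\sigma$ is the least $\sigma_i$ among the points of scale $\delta_l$, then $\liminf_k\delta_l\,\omega(\hat\sigma)/\hat\sigma>0$.
\end{lem}

\begin{proof}
Apply \eqref{P1} with $a=\delta_l/L$ and $t=L\delta_l$. On the domain of integration, $c_L\hat\sigma\le\sigma\le2L\delta_l$ by Lemma \ref{select}. Since $\omega(t)/t$ is nonincreasing, the integral is at most $C_L\delta_l\omega(\hat\sigma)/\hat\sigma$. If this tended to zero, \eqref{quiet} would give $m_l^+(\mu-m_l^+)=m_l^-(\mu-m_l^-)$. That is impossible, because $m_l^-<m_l^+\le\mu/2$.
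\end{proof}

The exponent $s_*$ enters in the next lemma.

\begin{lem}\label{key}
Let $1\le l\le l_0$ and $m_l^+<\mu/2$. Then $E(t)\to0$ for all radii $t\le r_0$ with $t/\delta_l\to\infty$.
\end{lem}

\begin{proof}
Since $m_l^+\ge1$, we have $\gamma>1$, and so $\omega(r)=o(r^{1-1/\gamma})$. Write $\delta=\delta_l$, and suppose $E(t)\ge c$. We claim that $\sigma_i\ge c\delta^\gamma$ for each $x_i$ of scale $\delta$. In proving this we may assume $\sigma_i\le\delta^\gamma$. We first show that
\begin{equation}\label{neck}
\int_{\sigma_i}^t\big(1-m_{x_i}(r)\big)\frac{dr}r\le C .
\end{equation}
The part up to $\ell_i/8$ is bounded by \eqref{mass}, since $\omega(\sigma_i)\log\sigma_i\to0$. If $\ell_i$ is the distance to another point $x_{i'}$, then $m_{x_i}(r)\ge1$ for $r\ge2\ell_i$, and \eqref{neck} follows. Otherwise $\ell_i\asymp\delta$. Then \eqref{mass} at $\ell_i/8$ and monotonicity bound the remaining part by $C(\delta^{\gamma-1}+\omega(\sigma_i))\log(1/\delta)$, which tends to zero.

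Since $I_{x_i}(t)=I_q(t)+O(1)$, \eqref{height} and \eqref{neck} give
\[
C\ge\tau\delta^\gamma\sigma_ie^{2I_q(t)}\Big(\frac t{\sigma_i}\Big)^2
=E(t)\,t^{1-\gamma}\,\frac{\delta^\gamma}{\sigma_i}\ge c\,\frac{\delta^\gamma}{\sigma_i}.
\]
This proves the claim. Hence
\[
\delta\,\omega(\hat\sigma)/\hat\sigma\le C\omega(\delta^\gamma)/\delta^{\gamma-1}\to0,
\]
which contradicts Lemma \ref{pin}.
\end{proof}

\begin{thm}[Concentration and Quantization]\label{cc}
Along a subsequence, either $v$ is bounded, or $\tau\to0$ and
\[
\nu\rightharpoonup\sum_{i=1}^n\delta_{\lim x_i}+\sum_{j\in J}\mu_j\delta_{q_j}
\]
for some $J\subset\{1,\dots,N\}$. In the second case $\lim\rho\in\Gamma$.
\end{thm}

\begin{proof}
\textbf{Case 1:} $\tau\ge c$. By \eqref{height}, every $x_i$ converges to a source. At each source $m_{l_0+1}^-<\mu/2$. Indeed, otherwise $\liminf_kE(t)\ge c$ for all fixed $t$, contrary to \eqref{Ebd} and Fatou's lemma. Since $E(r_0)\ge c$, Lemma \ref{key} forces $l_0=0$. Thus $n=0$, and \eqref{rules} gives $m_1^-=0$. So $m_q\le\mu/4$ on a fixed interval $(0,t_0]$, and $E(t)\le Ct^{\mu/2}$. By \eqref{E} and Lemma \ref{point}, $\nu\le C|x|^{2\mu-4}$ near each source and $\nu\le C$ elsewhere. Hence $K\nu$ and $v$ are bounded.

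\textbf{Case 2:} $\tau\to0$. On compact subsets of $M\setminus\Sigma$ the convergence follows from Lemma \ref{bubble} if some $x_i$ stays away from $\Sigma$. If none does, \eqref{upper} gives $\nu\le C\tau^4$ on such sets.

At a source, \eqref{rules} gives $m_1^-\in\{0,\mu\}$. It remains to show that $m_{l+1}^-=m_l^+$ for $l\ge1$. If not, then $m_l^+<\mu/2<m_{l+1}^-$. Choose $t$ with $m_q(t)=\mu/2$, so that $t/\delta_l\to\infty$ and $t/\delta_{l+1}\to0$. Applying \eqref{P1} between $L\delta_l$ and $t$ gives $\Theta_q(t)\ge c$. On the other hand, \eqref{E} gives $\Theta_q(t)\le\rho/L+C_LE(t)^4$ for each fixed $L$ and large $k$. Thus $E(t)\ge c$, contrary to Lemma \ref{key}.
\end{proof}

\section{A priori estimates}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
The first assertion follows from Theorem \ref{cc}. Suppose that \eqref{logbound} fails, so that the ratio of its two sides tends to infinity along a sequence. By Theorem \ref{cc}, $\lambda\to\infty$ and $\rho\to\rho_*\in\Gamma$. We reach a contradiction by proving $\|v\|_\infty\le C\lambda$ and $|\rho-\rho_*|\le e^{-c\lambda}$.

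\textbf{Step 1:} $\|v\|_\infty\le C\lambda$. We first claim that $\log(1/\delta_l)\le C\lambda$ for every scale at every source. Otherwise $\lambda=o(\log(1/\delta_l))$, and $E(L\delta_l)\le C$ forces $m_l^+\le\mu/2$. By \eqref{height}, $\hat\sigma\ge\delta_l^{\gamma+o(1)}$. Since $s>s_*$,
\[
\delta_l\hat\sigma^{s-1}\le\delta_l^{1-\gamma(1-s)+o(1)}\to0,
\]
contrary to Lemma \ref{pin}. This proves the claim. Now \eqref{height} gives $\log(1/\sigma_i)\le C\lambda$, and so $I_{x_i}(0)\le C\lambda$ by Lemma \ref{point}.

At a source $q$, let $t_1=\delta_1/L$ with $L$ large and fixed. For $t\le t_1$, \eqref{P1} gives $|\Pi_q(t)|\le C(\Theta_q(t)+t^s)$. By \eqref{Theta}, the radii $t\le t_1$ with $m_q(t)\le3\mu/4$ contribute $O(1)$ to $I_q(0)$. All other radii satisfy $\log(1/t)\le C\lambda$, by the claim or by $E(t)\le C$. Thus $I_p(0)\le C\lambda$ for all $p\in S$. Apply \eqref{upper} with a point $p\in S$ nearest to $x$, or with $t=D$ if $d_S(x)=r_0$. This gives $K\nu\le C\lambda$.

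\textbf{Step 2:} $|\rho-\rho_*|\le e^{-c\lambda}$. Call a quantity \emph{negligible} if it is $O(e^{-c\lambda})$ for some $c>0$. Stop the selection in Lemma \ref{select} as soon as the infimum is not negligible along a subsequence. We obtain $S'=\Sigma\cup\{x_1,\dots,x_{n'}\}$ with $d_{S'}\le e^{o(\lambda)}\sigma$. By \eqref{ratio}, $\sigma_i/\ell_i'$ is negligible for $i\le n'$, where $\ell_i'=d_{S'\setminus\{x_i\}}(x_i)$. On $B(x_i,\ell_i'/2)$, \eqref{decay} holds with $L=e^{o(\lambda)}$. Hence \eqref{P1} shows that $B_i=B(x_i,\ell_i'/8)$ satisfies
\[
|\nu(B_i)-1|\le e^{o(\lambda)}\big(\sigma_i/\ell_i'+\sigma_i^s\big),
\]
which is negligible.

By Step 1, $d(x_i,\Sigma)=\tau^{a_i+o(1)}$ with $0\le a_i<\infty$. Fix a small $\theta>0$. Consider the region $d(x,\Sigma)\ge\tau^{2\theta}$ and the shells
\[
\tau^{a_i+2\theta}\le d(x,q)\le\tau^{a_i-2\theta},\qquad i\le n',\quad a_i>0,\quad q=\lim x_i .
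\]
In each of these sets, \eqref{decay} holds with $L=\tau^{-5\theta}$ for the nearest point $x_i$, $i\le n'$, lying in that set. If the first region contains no such point, \eqref{upper} gives $\nu\le L^C\tau^4$ there. So, for small $\theta$, the mass of these sets outside the balls $B_i$ is negligible. It follows that $\Theta_q$ is negligible at the radii $\tau^{a_i\pm\theta}$ and $\tau^\theta$.

These radii divide $B(q,\tau^\theta)$ into a ball and annuli. A piece that contains some $x_i$, $i\le n'$, has integer mass up to a negligible error. On the other pieces $\sigma\ge e^{-o(\lambda)}|x|$. If such a piece has radii $a<t$, then \eqref{P1} shows that
\[
\big(m_q(t)-m_q(a)\big)\big(\mu-m_q(t)-m_q(a)\big)
\]
is negligible, and hence so is one of the factors. Working outwards, we find that the distance from $\rho$ to the discrete set $\{n+\sum_{j\in J}\mu_j:n\in\mathbb Z,\ J\subset\{1,\dots,N\}\}$ is negligible. Since $\rho\to\rho_*$, this finishes the proof.
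\end{proof}

For Theorem \ref{thmC} we need the blow-up profile up to bounded factors. Let $r_1\le r_0/8$ be so small that the balls of radius $8r_1$ about the sources and the atoms of $\lim\nu$ are disjoint.

\begin{prop}\label{profile}
Suppose $|\nabla f|\le C$ and $\tau\to0$. Then every atom $p$ of $\lim\nu$ has mass $\mu$, and one of the following holds on $B(p,4r_1)$.
\begin{itemize}
\item[(S)] With $\eps=\tau^{1/\mu}$,
\[
\nu\asymp\eps^{4\mu}|x|^{4\gamma}(\eps+|x|)^{-8\mu}.
\]
Here, if $p\notin\Sigma$, the center $p$ is replaced by the unique $x_i$ converging to it.
\item[(C)] The point $p$ is a source, $\mu\ge2$ is an integer, and exactly $\mu$ points $x_i$ converge to $p$. They satisfy $\ell_i\asymp d(x_i,p)\asymp\delta$ for a single scale $\delta$, and $\eta:=\tau\delta^{-\mu}\to0$. Moreover,
\[
\nu\asymp\frac{(\eta\delta)^4}{(\eta\delta+d(x,x_i))^8}\ \text{ on }B(x_i,\ell_i/2),\qquad
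\nu\asymp\frac{\tau^4|x|^{4\gamma}}{(\delta+|x|)^{8\mu}}\ \text{ elsewhere}.
\]
\end{itemize}
Outside the balls $B(p,r_1)$ we have $\nu\le C\tau^4w$. Finally, $\|v\|_\infty\le\lambda+C$.
\end{prop}

\begin{proof}
By \eqref{P2} and \eqref{quiet}, each atom has mass $\mu$, and all $m_l^\pm$ belong to $\{0,\mu\}$. So an atom outside $\Sigma$ attracts exactly one $x_i$. At a source, either $l_0=0$, or $l_0=1$ and $n_1=\mu$. In the latter case put $\delta=\delta_1$. Applying \eqref{P2} to $B(x_i,\delta/L)$ shows that no other $x_{i'}$ is at distance $o(\delta)$ from $x_i$. Hence $\ell_i\asymp\delta$.

Let $B(z,t_1)$ be admissible, and suppose $m_z(\eps')=\mu/2$ for some $\eps'\le t_1$, where $\mu$ is the weight of $z$. By \eqref{P2} and \eqref{Theta},
\[
\int_0^{\eps'}m_z\frac{dt}t+\int_{\eps'}^{t_1}|m_z-\mu|\frac{dt}t\le C .
\]
Therefore
\begin{equation}\label{Iprofile}
I_z(t)=I_z(t_1)+\mu\log\frac{t_1}{t+\eps'}+O(1),\qquad0\le t\le t_1 .
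\end{equation}
In the same way, $I_q(0)\le C$ at a source that is not an atom. By Lemma \ref{point}, $K\nu$ is thus bounded away from the atoms.

Take $z=p$ and $t_1=4r_1$. Lemma \ref{point} gives $\nu\asymp\tau^4|x|^{4\gamma}(\eps'+|x|)^{-8\mu}$ wherever $|x|\le C\sigma(x)$. If $p\notin\Sigma$ or $l_0=0$, this is the whole ball, and integration gives $\tau\asymp(\eps')^\mu$. This is (S). Otherwise $\eps'\asymp\delta$, and the estimate holds outside the balls $B(x_i,\ell_i/8)$. Now use \eqref{Iprofile} with $z=x_i$ and $t_1=\ell_i/8$, noting that $I_{x_i}(t_1)=\mu\log(1/\delta)+O(1)$ with $\mu$ the weight of $p$. We get $\nu\asymp(\eta\delta)^4(\sigma_i+d(x,x_i))^{-8}$ near $x_i$. Integration gives $\sigma_i\asymp\eta\delta$, which is (C). In both cases these formulas give $K\nu\le8\lambda+C$, and so $\|v\|_\infty\le\lambda+C$.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{sharp}}]
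It suffices to prove \eqref{sharp} along a subsequence of any sequence with $\rho\to\rho_*$ and $\|v\|_\infty\to\infty$. Then $\tau\to0$. By Proposition \ref{profile}, it is enough to show that
\begin{equation}\label{goal}
|\rho-\rho_*|\le C\tau^{1/A}\lambda^{4A'} .
\end{equation}

Let $B=B(p,t)$ be admissible. Let $X$ be a smooth vector field on $2B$ with $|X|\le Ct$ and $|\nabla X|\le C$, vanishing at $p$ if $p\in\Sigma$. Cut $X$ off between $B$ and $2B$, and use \eqref{PX} and $\mathcal P(X)=-\int(Xf)\nu$. This gives
\begin{multline}\label{local}
\int_B\big(\dv X+4\gamma X\log|x|+XF\big)\nu\\
-4\iint_{B\times B}(X_x+X_y)\log d\;\nu(x)\nu(y)=O\big(\nu(4B\setminus B)\big),
\end{multline}
where
\[
F=f+\log\frac w{|x|^{4\gamma}}+\int_{M\setminus4B}K(\cdot,y)\nu(y)+\int_BR(\cdot,y)\nu(y).
\]

\textbf{Step 1: the whole atom.} Take $B=B(p,r_1)$ and $\beta=\nu(B)$, and put $\mathcal E=\int_B|x|^s\nu+\tau^4$. Then $F$ is bounded in $\Cs(B)$. We claim that
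\begin{equation}\label{outer}
|\beta-\mu|\le C\mathcal E .
\end{equation}
For $X=x$, \eqref{var} gives $(X_x+X_y)\log d=1+O(|x|^2+|y|^2)$. For $s=1$ the claim now follows from \eqref{local}. For $s>1$ we obtain
\[
4\beta(\mu-\beta)+\nabla F(p)\cdot\int_Bx\,\nu=O(\mathcal E).
\]
If $p\in\Sigma$, use also $X=2(e\cdot x)x-|x|^2e$ with $|e|=1$. Then $\dv X=8e\cdot x+O(|x|^2)$ and $X\log|x|=e\cdot x$, while \eqref{var} equals $e\cdot(x+y)+O(|x|^2+|y|^2)$. Hence
\[
(8+4\gamma-8\beta)\int_Be\cdot x\,\nu=O(\mathcal E).
\]
The coefficient tends to $-4\gamma\ne0$, so \eqref{outer} follows. If $p\notin\Sigma$, let $p'$ minimize $\int_Bd(p',x)^2\nu$. Then $d(p,p')\le C\eps$, and the first moment of $\nu|_B$ vanishes in normal coordinates at $p'$. Taking the radial field of these coordinates for $X$ gives \eqref{outer}.

In case (S), integration gives
\begin{equation}\label{rate}
\mathcal E\asymp\vartheta_\mu(\tau):=\begin{cases}\tau^{s/\mu},&4\mu>s,\\ \tau^4\lambda,&4\mu=s,\\ \tau^4,&4\mu<s.\end{cases}
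\end{equation}
In case (C) it gives $\mathcal E\le C\delta^s$.

\textbf{Step 2: the bubbles of a cluster.} In case (C), apply \eqref{local} to $B_i=B(x_i,\ell_i/8)$, with the radial field from the center of mass of $\nu|_{B_i}$. On $B_i$ we have $|\nabla^2(F-f)|\le C\delta^{-2}$ and $|\nabla f|\le C$. The first moment vanishes, the second is $O(\eta^2\delta^2)$, and $\nu(4B_i\setminus B_i)\le C\eta^4$. Therefore $|\nu(B_i)-1|\le C(\eta^2+\eta\delta)$. The mass of $B(p,r_1)\setminus\bigcup_iB_i$ is $O(\eta^4)$. Together with Step 1, this gives
\[
|\beta-\mu|\le C\min\{\delta^s,\ \eta^2+\eta\delta\}.
\]
Let $a=\mu/s+1/2>1$. If $\delta\le\eta$, then $|\beta-\mu|^a\le C(\delta^s)^{\mu/s}(\eta^2)^{1/2}=C\tau$. If $\eta\le\delta$, then $|\beta-\mu|^a\le C\eta\delta\cdot\delta^{s(a-1)}\le C\tau$, because $s\le2$. In both cases $|\beta-\mu|\le C\tau^{1/A(\mu)}$.

The masses of the atoms form a representation of $\rho_*$, and the mass outside the balls $B(p,r_1)$ is $O(\tau^4)$. Summing over the atoms gives \eqref{goal}.
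\end{proof}

\section{Optimality of the estimates}\label{s5}

We choose $\nu$ and $\tau$ first and define $f=\log\frac\nu{\tau^4w}-K\nu$. For any bounded $b$ with $\rho=\nu(M)$, formula \eqref{int} then defines a solution of \eqref{eq} whose regular part has mean $\log\tau$. It remains to keep $f$ bounded in $\Cs$. Here $0<s\le2$, and all bounds refer to a family of densities.

Let $Z\supset\Sigma$ be finite, and let $r_1\le r_0/8$ be so small that the balls $B(p,8r_1)$, $p\in Z$, are disjoint. Put $\chi_p=\chi(d(\cdot,p)/r_1)$. A density $\mathcal N_p$ on $B(p,2r_1)$ is a \emph{block} if its mass is bounded, it is bounded outside $B(p,r_1/4)$, and
\[
\log\frac{\mathcal N_p}{\tau^4w}-K(\chi_p\mathcal N_p)\quad\text{is bounded in }\Cs(B(p,2r_1)).
\]
Given blocks at all points of $Z$ and $\kappa\asymp1$, set
\begin{equation}\label{glue}
\nu=\sum_{p\in Z}\chi_p\mathcal N_p+\kappa\tau^4w\Big(1-\sum_{p\in Z}\chi_p\Big).
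\end{equation}
Then $f$ is bounded in $\Cs(M)$. Indeed, $K(\chi_p\mathcal N_p)$ is bounded in $C^2$ outside $B(p,r_1/2)$. Hence $\log(\mathcal N_p/\tau^4w)$ is bounded in $\Cs$ on the transition annulus.

On $\R^4$ put $K_0e=-8\int\log|\cdot-y|\,e(y)\,dy$. By Hyder--Mancini--Martinazzi \cite[Theorems 1.1 and 1.2]{HMM}, for each $\gamma>-1$ there is a radial density $U_\gamma$ of mass $\mu$ such that
\[
U_\gamma={\rm const}\cdot|z|^{4\gamma}e^{K_0U_\gamma},
\]
$K_0U_\gamma$ is continuous, and $K_0U_\gamma/\log|z|\to-8\mu$ at infinity. The resulting decay gives $K_0U_\gamma=-8\mu\log|z|+O(1)$ at infinity, so $U_\gamma\asymp|z|^{4\gamma}(1+|z|)^{-8\mu}$. For $\gamma=0$ we take
\[
U=\frac6{\pi^2}(1+|z|^2)^{-4},\qquad K_0U=-4\log(1+|z|^2).
\]
The rescaled density $U_{\gamma,\eps}=\eps^{-4}U_\gamma(x/\eps)$ is a fixed multiple of $\eps^{4\mu}|x|^{4\gamma}e^{K_0U_{\gamma,\eps}}$. Lemma \ref{app} therefore gives two kinds of blocks:
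\begin{itemize}
\item \emph{simple blocks} $e^{\kappa|x|^s}U_{\gamma,\eps}$, with $\eps=\tau^{1/\mu}$;
\item \emph{flat blocks} $U_{\gamma,\eps}$, with $\eps=\tau^{-1/\mu}$, which have mass $O(\tau^4)$.
\end{itemize}
For flat blocks, note that the constant $c(e)$ in that lemma is $8\mu\log\eps+O(1)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Let $q$ have order $\gamma=\gamma_*>1$, and let $s=1-1/\gamma$. Fix a small $\tau$, take $Z=\Sigma$, and use flat blocks at the other sources. Let $d(p',q)=\delta\to0$, let $y$ be normal coordinates at $p'$, and define $r\asymp\delta^\gamma$ by $6r^4/\pi^2=\tau^4\delta^{4\gamma}$. Put
\[
\mathcal N_q=\frac{\tau^4d(\cdot,q)^{4\gamma}}{(r^2+|y|^2)^4}
=\Big(\frac{d(\cdot,q)}\delta\Big)^{4\gamma}U_{0,r}(y).
\]
Then $\log(\mathcal N_q/\tau^4w)-K_0U_{0,r}$ is a fixed $C^2$ function. The difference $e=\mathcal N_q-U_{0,r}$ satisfies
\[
|e|\le C\frac{|y|}\delta U_{0,r}\ \text{ if }|y|\le\frac\delta2,\qquad
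|e|\le C\big(1+d(\cdot,q)^{4\gamma-8}\big)\ \text{ otherwise}.
\]
Since $4\gamma-4>s$, the seminorm of the appendix obeys
\[
[\chi_qe]_s\le C\,r^{1-s}/\delta+C\le C .
\]
By Lemma \ref{app}, $\mathcal N_q$ is a block. As $\delta\to0$, the mass of $\sum_p\chi_p\mathcal N_p$ tends to $1+O(\tau^4)$, which is less than $\rho$ for small $\tau$. Hence we can choose $\kappa\asymp1$ in \eqref{glue} so that $\nu(M)=\rho$. The resulting solutions satisfy $v\ge-C$ and $v(p')=2\log(1/r)+O(1)\to\infty$.
\end{proof}

To build clusters we need a correction to the standard bubble.

\begin{lem}\label{lin}
Let $\phi$ be a polynomial of degree at most $3$ with $\int\phi\nabla U=0$, and let $\alpha=\frac14\int(z\cdot\nabla\phi)U$. There is a function $\psi$, depending linearly on $\phi$, such that
\[
\psi=K_0\big(U(\psi+\phi)\big)+{\rm const},\qquad\int U(\psi+\phi)=\alpha .
\]
Moreover, $\psi=-8\alpha\log(1+|z|)+O(1)$, and $|\nabla^j\psi|\le C(1+|z|)^{-j}$ for $j=1,2$.
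\end{lem}

\begin{proof}
Write $\psi=\psi_0+\alpha\log U$ and $\phi_0=\phi+\alpha\log U-\alpha$. We need $\int U(\psi_0+\phi_0)=0$, which fixes the additive constant in $\psi_0$, and $\psi_0=K_0(U(\psi_0+\phi_0))$ modulo constants. Under stereographic projection this equation is $(1-T)\psi_0=T\phi_0$, where $T=24P_{S^4}^{-1}$ acts on functions modulo constants.

The eigenvalues of $P_{S^4}$ are $j(j+1)(j+2)(j+3)$. So the kernel of $1-T$ consists of the first spherical harmonics, spanned by the components of $\nabla U/U$ and by $\dv(zU)/U$. The function $\phi_0$ is orthogonal to these, by the hypothesis and the choice of $\alpha$. Since $\phi_0\in L^p(S^4)$ for $p<4/3$, the function $T\phi_0$ is continuous. The Fredholm alternative gives a bounded $\psi_0$. The derivative bounds follow from $U(\psi+\phi)=O((1+|z|)^{-5})$.
\end{proof}

\begin{lem}\label{cluster}
Let $1\le s\le2$, and let $q$ be a source of integer weight $\mu\ge2$. For $\eta\to0$ there are $\tau\asymp\eta^{2\mu/s+1}$ and blocks $\mathcal N_q$ with
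\[
\int\chi_q\mathcal N_q=\mu+\mu\alpha\eta^2+o(\eta^2),\qquad\alpha\ne0 .
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_\mu\in S^3$ be the vertices of a regular polygon on a great circle if $\mu\ne5$, and of a regular simplex if $\mu=5$. Put
\[
F_i(z)=4\gamma\log|z_i+z|-8\sum_{j\ne i}\log|z_i+z-z_j| .
\]
By symmetry, $F_i(0)$ and $\Delta F_i(0)$ do not depend on $i$, and $\nabla F_i(0)=(4\gamma-4(\mu-1))z_i=0$. Moreover,
\[
\alpha:=\frac18\Delta F_i(0)=\gamma-2\sum_{j\ne i}|z_i-z_j|^{-2}
=\begin{cases}(\mu-1)(5-\mu)/6,&\mu\ne5,\\4/5,&\mu=5.\end{cases}
\]
Let $F_i^{(2)}$ and $F_i^{(3)}$ be the quadratic and cubic Taylor terms of $F_i$, and set
\[
a_i=-\int U\,\nabla F_i^{(3)},\qquad\phi_i=F_i^{(2)}+\eta\big(F_i^{(3)}+a_i\cdot z\big).
\]
Since $\int|z|^2U=2$, Lemma \ref{lin} applies to $\phi_i$ with this $\alpha$, and gives functions $\psi_i$.

Put $\delta=\eta^{2/s}$, $r=\eta\delta$ and $x_i=\exp_q(\delta z_i)$. Let $y_i$ be normal coordinates at $x_i$, in the frame transported from $q$. The densities
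\[
e_i(y)=r^{-4}\big[U\big(1+\eta^2(\psi_i+\phi_i)\big)\big](y/r)
\]
have Euclidean mass $\beta=1+\alpha\eta^2$. Define
\[
\widetilde{\mathcal N}=\tau^4d(\cdot,q)^{4\gamma}\exp\sum_iK_0e_i(y_i).
\]
Fix a small $c_1>0$. For $|y|\ge c_1\delta$, the function $K_0e_i+8\beta\log|y|$ has derivatives of order $j$ bounded by $C\eta^2|y|^{-j}$, for $0\le j\le2$. At scale $\delta$ the metric is Euclidean up to a smooth error $O(\delta^2)$, and $\delta^2\le\eta^2$. Hence, on $|y_i|\le2c_1\delta$,
\[
\widetilde{\mathcal N}=c_2\tau^4\delta^{4\gamma-8\beta\gamma}r^{4-8\beta}\;
U_{0,r}(y_i)\,e^{\Phi_i+\zeta_i},
\]
where $c_2>0$ is independent of $i$ and $\eta$,
\[
\Phi_i=\eta^2\psi_i(y_i/r)+F_i(y_i/\delta)-F_i(0)+\eta^2a_i\cdot y_i/\delta,
\]
and $|\nabla^j\zeta_i|\le C\eta^2\delta^{-j}$ for $0\le j\le2$. Choose $\tau$ so that the constant factor in front of $U_{0,r}$ equals $1$. Since $\eta^2\log r\to0$, this gives $\tau\asymp\delta^\mu\eta$, as required. Put
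\[
\zeta=\sum_i\chi\Big(\frac{|y_i|}{c_1\delta}\Big)\zeta_i,\qquad\mathcal N_q=e^{-\zeta}\widetilde{\mathcal N}.
\]
Then $\|\zeta\|_{\Cs}\le C\eta^2\delta^{-s}=C$.

On $|y_i|\le c_1\delta$, with $z=y_i/r$, we have
\[
\Phi_i=\eta^2(\psi_i+\phi_i)(z)+O(\eta^4|z|^4),\qquad|\Phi_i|\le C\eta^2(1+|z|)^2\le C .
\]
Therefore $|\mathcal N_q-e_i|\le C\eta^4(r+|y_i|)^{-4}$ there. Outside this ball $|e_i|\le C\eta^4\delta(\delta+d(\cdot,q))^{-5}$, and $\mathcal N_q$ obeys the same bound outside all the balls. Thus $e=\chi_q(\mathcal N_q-\sum_ie_i)$ satisfies
\[
[e]_s\le C\eta^4r^{-s}=C\eta^{2-s}\le C,\qquad\|e\|_{L^1}\le C\eta^4\log(1/\eta).
\]
By Lemma \ref{app}, $\mathcal N_q$ is a block. Finally, the cutoff and the Riemannian volume form change the mass of each $e_i$ by $O(\eta^4\delta+r^2)=o(\eta^2)$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem \ref{thmC}}]
Since $\|v\|_\infty\ge\lambda$, it suffices to find a family with $\tau\to0$ and $\rho\to\rho_*$ for which the reverse of \eqref{goal} holds, up to a constant. We take $b$ constant. Given a representation $\rho_*=n+\sum_{j\in J}\mu_j$, let $Z$ consist of $\Sigma$ and $n$ further points. Use flat blocks at the sources $q_j$, $j\notin J$, and simple blocks at the other points of $Z$. For a large fixed $\kappa$, the factors $e^{\kappa|x|^s}$ outweigh the volume distortion $1+O(|x|^2)$, and the last term of \eqref{glue} outweighs the mass $O(\tau^4)$ removed by the cutoffs. Hence
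\[
\rho-\rho_*\asymp\sum_\mu\vartheta_\mu(\tau),
\]
where the sum runs over the weights of the representation and $\vartheta_\mu$ is defined in \eqref{rate}. If $A=\max\{\max W/s,\,1/4\}$, choose a representation containing the largest weight. This gives the required family.

Otherwise $A=\mu/s+1/2$ for an integer weight $\mu\ge2$, and $\vartheta_{\mu'}(\tau)=o(\tau^{1/A})$ for all $\mu'\in W$. Choose a representation containing $\mu$, and replace the corresponding simple block by the block of Lemma \ref{cluster}. Since $\eta^2\asymp\tau^{1/A}$, we obtain $|\rho-\rho_*|\asymp\tau^{1/A}$.
\end{proof}

\appendix
\section{Comparison of Riemannian and Euclidean potentials}

For $0<s\le2$, let $[e]_s=\sup_x\int_Md(x,y)^{-s}|e(y)|\,dV_g$.

\begin{lem}\label{app}
{\rm(i)} We have $\|Ke\|_{\Cs(M)}\le C[e]_s$.

{\rm(ii)} Let $e$ be a function on $\R^4$ with $\|e\|_{L^1}\le C_0$ and $|e(y)|\le C_0|y|^{-4}$, for which $c(e)=8\int\log(1+|y|)\,e\,dy$ converges absolutely. Transfer $e$ to $B(p,2r_1)$ by normal coordinates $y$ centered at a point of $B(p,r_1/8)$. Then
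\[
\|K(\chi_pe)-K_0e-c(e)\|_{\mathcal C^2(B(p,2r_1))}+\big[\chi_p|y|^se\big]_s\le CC_0 .
\]
\end{lem}

\begin{proof}
(i) Let $t=\min\{d(x,y),d(x',y)\}$. For $s\le1$ we have $|K(x,y)-K(x',y)|\le Cd(x,x')^st^{-s}$. For $s>1$, the bounds $|\nabla_x^jK|\le Cd^{-j}$, $j=1,2$, give $|\nabla K(x,y)-\nabla K(x',y)|\le Cd(x,x')^{s-1}t^{-s}$ in local coordinates. Integrate these inequalities against $|e|$.

(ii) Splitting the integral according to whether $|x-y|\le|y|/2$, we find
\begin{equation}\label{A1}
\sup_x\int\Big(\frac{|x|+|y|}{|x-y|}\Big)^2|e(y)|\,dy\le CC_0 .
\end{equation}
This bounds $[\chi_p|y|^se]_s$. By (i) with $s=2$, it also lets us replace $dV_g=(1+O(|y|^2))\,dy$ by $dy$. The kernel $R$ contributes a function bounded in $C^2$. So does the potential of $(1-\chi_p)e$ with kernel $\log\frac{1+|y|}{|x-y|}$, because this density is bounded in $L^1\cap L^\infty$.

It remains to compare the logarithms. The smooth function $d(x,y)^2-|x-y|^2$ vanishes to second order on the diagonal and to fourth order at the origin. By Taylor's formula it equals $H_{ab}(x,y)(x-y)^a(x-y)^b$, with $H_{ab}$ smooth and $O(|x|^2+|y|^2)$. Hence
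\[
\Big|\nabla_x^j\log\frac{d(x,y)}{|x-y|}\Big|\le C\frac{(|x|+|y|)^2}{|x-y|^j},\qquad j=0,1,2,
\]
and \eqref{A1} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} M. Ahmedou, L. Wu, L. Zhang, Classification and a priori estimates for the singular prescribing $Q$-curvature equation on 4-manifold, arXiv:2012.11785.

\bibitem{AWZ2} M. Ahmedou, L. Wu, L. Zhang, The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps, arXiv:2611.34424.

\bibitem{BCLT} D. Bartolucci, C.-C. Chen, C.-S. Lin, G. Tarantello, Profile of blow-up solutions to mean field equations with singular data, Comm. Partial Differential Equations 29 (2004).

\bibitem{BT1} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, Comm. Math. Phys. 229 (2002).

\bibitem{BT2} D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications, J. Differential Equations 262 (2017).

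\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).

\bibitem{CY} S.-Y. A. Chang, P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995).

\bibitem{CL} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002).

\bibitem{Ch} X. Chen, Remarks on the existence of branch bubbles on the blowup analysis of equation $-\Delta u=e^{2u}$ in dimension two, Comm. Anal. Geom. 7 (1999).

\bibitem{DM} Z. Djadli, A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, Ann. of Math. 168 (2008).

\bibitem{DR} O. Druet, F. Robert, Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth, Proc. Amer. Math. Soc. 134 (2006).

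\bibitem{HMM} A. Hyder, G. Mancini, L. Martinazzi, Local and nonlocal singular Liouville equations in Euclidean spaces, arXiv:1808.03624.

\bibitem{KL} T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, J. Differential Geom. 103 (2016).

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999).

\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994).

\bibitem{LT} C.-S. Lin, G. Tarantello, When ``blow-up'' does not imply ``concentration'': a detour from Br\'ezis--Merle's result, C. R. Math. Acad. Sci. Paris 354 (2016).

\bibitem{Ma} A. Malchiodi, Compactness of solutions to some geometric fourth-order equations, J. Reine Angew. Math. 594 (2006).

\bibitem{OS} H. Ohtsuka, T. Suzuki, Mean field equation for the equilibrium turbulence and a related functional inequality, Adv. Differential Equations 11 (2006).

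\bibitem{Ro} F. Robert, Quantization effects for a fourth order equation of exponential growth in dimension four, arXiv:math/0512148.

\bibitem{Ta} G. Tarantello, A quantization property for blow-up solutions of singular Liouville-type equations, J. Funct. Anal. 219 (2005).

\bibitem{WZ} J. Wei, L. Zhang, Estimates for Liouville equation with quantized singularities, Adv. Math. 380 (2021).

\end{thebibliography}

\end{document}
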